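\documentclass[conference,10pt,a4paper]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Tight Security Bounds for Buffer Qubits\\in Multi-Tenant Quantum Computing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Programs that share a quantum processor can corrupt and observe one another through crosstalk. The usual countermeasure is a layer of buffer qubits, and its support so far has been experimental. This paper determines how much isolation a buffer can provide. Consider a buffer of width $w$, two-body couplings of strength $J$, a run-time $T$, and a provider that acts on the buffer once per interval $\tau$. We prove that secret random Pauli pulses on the buffer limit the influence of either tenant on the other to $O(JT(J\tau)^{2w})$, for all programs of both tenants. The suppression factor is the square of the one given by the Lieb--Robinson bound. Idle buffers, public Pauli decoupling sequences and repeated resets all allow influence $\Omega(JT(J\tau)^{w})$. The exponent $2w$ is optimal among all defenses that act on the buffer at public times, including those with measurements, entangling gates and quantum memory. We also treat slow and noisy pulses, bound the cost to an honest tenant, and prove that the tenants' outputs are nearly independent.
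\end{abstract}

\section{Introduction}
Cloud quantum processors now have more qubits than most jobs need, so a provider gains by running several users on one chip. However, the regions given to different users stay physically coupled. The survey of Saki et al.~\cite{survey} identifies two resulting threats: fault injection~\cite{islped} and sensing of a victim's data~\cite{sensing}. Its countermeasure against fault injection is to leave \emph{buffer qubits} between programs, which improved fidelity by up to $1.87\times$ against one attack circuit. Buffers have since been studied further~\cite{harper}, combined with dynamical decoupling (DD)~\cite{mehra}, and added to production cloud software~\cite{nakayama}. These works do not bound the damage that an arbitrary attack can do.

Such a bound can be obtained from many-body physics. If the buffer is refreshed every $\tau$, the Lieb--Robinson bound~\cite{lr,chenlucas} applied to each interval gives one factor of $J\tau$ per buffer layer. To our knowledge, this is the best dependence on the width that follows from earlier results.

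We show that each layer can supply two factors, and no more. The provider applies an independent, secret, uniformly random Pauli gate to every buffer qubit every $\tau$. We call this a \emph{twirled buffer}. Suppose each buffer qubit has at most $\Delta$ couplings, each tenant has at most $m$ couplings to the buffer, and $\Delta J\tau\le1/16$. Then neither tenant can change the other's final state by more than
\begin{equation}\label{eq:main}
3\,mJT\left[\frac{(4\Delta J\tau)^{w}}{w!}\right]^{2}
\end{equation}
in trace distance. The provider does not need to know the couplings, or to inspect or recompile either program.

In this paper, we (i) prove~\eqref{eq:main} and extend it to imperfect pulses; (ii) construct attacks that limit conventional buffers to the exponent $w$; (iii) construct attacks that match~\eqref{eq:main} in both $J\tau$ and $w$; and (iv) show that the tenants' joint evolution is close to a product. Table~\ref{tab} gives an overview. All results are analytical.

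\begin{table}[t]
\centering
\caption{Worst-case influence for fixed $w,m,\Delta$, small $J\tau$ and $JT\ge1$. Lower bounds saturate at a constant.}
\label{tab}
\begin{tabular}{lll}
\hline
Buffer & Influence & Source\\
\hline
Refreshed & $O(JT(J\tau)^{w})$ & from \cite{lr,chenlucas}\\
Idle & $\Omega(1)$ & Thm.~\ref{thm:static}\\
Public Pauli DD, or reset & $\Omega(JT(J\tau)^{w})$ & Thm.~\ref{thm:static}\\
\textbf{Twirled} & $O(JT(J\tau)^{2w})$ & Thm.~\ref{thm:main}\\
Any clocked defense & $\Omega(JT(J\tau)^{2w})$ & Thms.~\ref{thm:static},~\ref{thm:wide}\\
\hline
\end{tabular}
\end{table}

Section~\ref{sec:model} sets up the model and discusses earlier defenses. The attacks are in Section~\ref{sec:attack}. Section~\ref{sec:res} develops the tools, and Section~\ref{sec:counter} proves the security guarantees. Section~\ref{sec:trng} applies them to true random number generators (TRNGs). Sections~\ref{sec:outlook} and~\ref{sec:concl} give the limitations and conclusions.

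\section{Challenges and Vulnerabilities}\label{sec:model}

\subsection{Crosstalk in a shared device}
The device consists of an adversary $A$, a victim $V$ and a set $B$ of buffer qubits. Each tenant is an arbitrary finite-dimensional system that includes its private memory. The \emph{crosstalk graph} has one vertex for each tenant and one for each buffer qubit, and may have parallel edges. Buffer qubits have degree at most $\Delta$, where $\Delta\ge2$. Tenants have degree at most $m$. Every path from $A$ to $V$ contains at least $w\ge1$ buffer qubits. The Hamiltonian is
\begin{equation}\label{eq:H}
H(t)=H_A(t)+H_V(t)+\sum_{b\in B}h_b(t)+\sum_e h_e(t),
\end{equation}
where $h_e$ acts on the endpoints of the edge $e$ and $\|h_e(t)\|\le J$. All terms are piecewise continuous in time. One-body parts are counted in the local terms $H_A,H_V,h_b$, so that
\begin{equation}\label{eq:traceless}
\Tr_b h_e=0\quad\text{for each buffer endpoint $b$ of $e$.}
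\end{equation}

The terms $h_b$ and $h_e$ belong to the device and do not depend on the \emph{programs} $H_A$ and $H_V$. Programs have unbounded strength and may contain instantaneous gates. By purification, they also cover measurement, feedback and noise inside a tenant's region. A drive that spills onto a buffer qubit is an edge whose tenant side acts on the register holding the drive amplitude.

\subsection{Measuring isolation}
A \emph{clocked defense} prepares the buffer and acts on it at $N$ publicly known times in $[0,T)$. We write $\tau=T/N$. Each operation may be any instantaneous channel on the buffer and a private quantum memory of the provider.

Consider two runs with the same initial state and the same $H_V$, but different $H_A$. The \emph{influence} $I_{A\to V}$ is the trace distance between the two final states of $V$, maximized over initial tenant states and programs. States are averaged over the provider's secret randomness. The influence $I_{V\to A}$ is defined symmetrically.

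Thus $I_{A\to V}$ bounds the change that fault injection can cause in the probability of any event seen by the victim. Likewise, $I_{V\to A}$ bounds the adversary's advantage in distinguishing two victim programs. Since a program can start by loading data from private memory, this covers secret inputs as well as secret circuits.

\subsection{Limits of existing defenses}
In~\cite{mehra}, the authors found experimentally that DD together with one buffer qubit mitigates a CNOT-based attack. In~\cite{hammer}, the authors used custom pulses to defeat both DD and idle padding. High-order DD~\cite{kim} has rigorous guarantees, but these require bounded or slowly varying environment dynamics, and an adversary need not comply. In~\cite{viola}, the authors introduced random decoupling. Its pulses act on the protected system itself and leave an error of order $J^2\tau T$.

In~\cite{farokhi}, the author showed that a secret Pauli frame over the whole victim register hides its input, provided that the Hamiltonian does not depend on the secret. That result does not cover secret circuits or fault injection.

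The closest theoretical work is~\cite{burrell}. There the authors proved that strong, unobserved random fields localize information in a spin chain. The idea that local randomness blocks propagation is theirs. Their bound carries one factor of the ratio of coupling to noise per site. In~\cite{robust,thermal}, the authors studied how unknown or thermal intermediate qubits lengthen the time needed for state transfer. Our contribution is the doubled exponent and the proof that it is optimal.

\section{Attack Models}\label{sec:attack}
The attacks use a line of qubits $0,1,\dots,w,v$. Qubit $0$ belongs to $A$ and qubit $v$ belongs to $V$, so $m=1$ and $\Delta=2$.

Let $\Pi=Z_1\cdots Z_w$ be the parity of the buffer. A clocked defense is \emph{predictable} if the buffer starts with a publicly known parity, and each operation takes every state of the current known parity to a state of publicly known parity. Examples, starting from $\ket{0\cdots0}$, are idling, any public sequence of Pauli pulses, computational-basis measurements, and resetting the buffer to $\ket{0\cdots0}$.

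\subsection{Security attacks}
\subsubsection{Synthesizing a gate across the buffer}
Consider the time-independent device with Hamiltonian $J(G_0+\dots+G_4)$, where
\begin{equation}\label{eq:line}
\begin{gathered}
G_0=\tfrac12\sum_{i=1}^{w-1}(X_iX_{i+1}+Y_iY_{i+1}),\\
G_1=\tfrac12X_0X_1,\qquad G_2=\tfrac12Y_0Y_1,\\
G_3=\tfrac12X_wX_v,\qquad G_4=\tfrac12Z_wZ_v .
\end{gathered}
\end{equation}
Conjugation by the 16 Pauli operators on qubits $0$ and $v$ fixes $G_0$ and produces all 16 sign patterns on $G_1,\dots,G_4$. The tenants can therefore switch these signs at will. Let $\mathcal L_n$ be the real span of the nested commutators of the $iG_k$ that have degree at most $n$ and contain some $G_k$ with $k\ge1$.

The next lemma uses Sussmann's symmetrization argument~\cite{sussmann}. It also uses Krener's theorem~\cite{krener}: if a family of smooth vector fields has full Lie rank everywhere, then the set reachable from a point by switching among them in forward time has nonempty interior.

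\begin{lemma}\label{lem:synth}
Let $i\Lambda\in\mathcal L_n$. There are $c,C>0$, depending only on $w,n,\Lambda$, with the following property. For $Jt\le1$ and $|\theta|\le c(Jt)^n$, finitely many Pauli pulses on qubits $0$ and $v$ produce, in time $t$, a unitary $U$ with
\[
\|U-We^{-i\theta\Lambda}\|\le C(Jt)^{n+1}.
\]
Here $W$ is a unitary on the buffer that commutes with $\Pi$.
\end{lemma}

\begin{proof}
Work in the free nilpotent Lie group of step $n$ with Lie generators $g_0,\dots,g_4$. Let $\mathcal S$ be the semigroup generated by the elements $\exp[u(g_0\pm g_1\pm\dots\pm g_4)]$ with $u>0$. The 16 exponents span all five generators, so $\mathcal S$ has nonempty interior by Krener's theorem. The interior is closed under products and under the 16 automorphisms $\sigma$ that change the signs of $g_1,\dots,g_4$.

Take $\gamma$ in the interior. Suppose $\log\gamma=\xi+\zeta$, where $\xi$ is fixed by every $\sigma$ and $\zeta$ has only terms of degree at least $j$. This is true for $j=1$ with $\xi=0$. By the Baker--Campbell--Hausdorff formula,
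\[
\log\prod_\sigma\sigma(\gamma)=16\xi+\sum_\sigma\sigma(\zeta)+(\text{degree}>j).
\]
The first two terms are invariant, so the product satisfies the supposition for $j+1$. After $n$ rounds we have an invariant interior point $\gamma_*$. The coefficient $L$ of $g_0$ in $\log\gamma_*$ is the total duration of any word representing $\gamma_*$. Replacing $\gamma_*$ by a power, we may assume $L\ge1$.

Write $-i\Lambda$ as the image of $\sum_{d\le n}\lambda_d$ under $g_k\mapsto-iG_k$, where $\lambda_d$ is homogeneous of degree $d$ and $\lambda_1$ does not contain $g_0$. For some $c'>0$, the point $\gamma_*\exp(\sum_d a_d\lambda_d)$ lies in $\mathcal S$ whenever all $|a_d|\le c'$. Any word representing it has duration $L$. Put $\epsilon=Jt/L$, $a_d=\theta\epsilon^{-d}$ and $c=c'L^{-n}$, so that $|a_d|\le c'$.

The tenants run such a word with durations scaled by $t/L$. This amounts to substituting $g_k\mapsto-i\epsilon G_k$. Let $W$ be the exponential of the image of $\log\gamma_*$. The noncommutative power series for $U$ and $We^{-i\theta\Lambda}$ agree through degree $n$. Their remainders are $O(\epsilon^{n+1})$ uniformly, because the duration and the $a_d$ are bounded.

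By invariance, $W$ commutes with all Paulis on qubits $0$ and $v$, so it acts only on the buffer. Conjugation by $\Pi$ is also one of the 16 sign changes, so $W$ commutes with $\Pi$.
\end{proof}

\subsubsection{Fault injection with static couplings}

\begin{theorem}\label{thm:static}
For every $w$ there is $c_w\in(0,1]$ such that the following holds on the device~\eqref{eq:line} when $J\tau\le c_w$.
\begin{enumerate}
\item[(a)] Every predictable defense has
\[I_{A\to V}\ge c_w\min\{1,JT(J\tau)^{w}\}.\]
\item[(b)] Every clocked defense has
\[I_{A\to V}\ge c_w\min\{1,JT(J\tau)^{2w}\}.\]
\end{enumerate}
\end{theorem}

\begin{proof}
For $1\le k\le w$ define
\[
\alpha_k=X_0Z_1\cdots Z_{k-1}Q_k,\qquad \beta_k=Y_0Z_1\cdots Z_{k-1}Q'_k,
\]
where $(Q,Q')=(X,Y)$ for odd $k$ and $(Y,X)$ for even $k$. Then $\alpha_1=2G_1$ and $\beta_1=2G_2$. Direct computation gives $i[G_0,\alpha_k]=\pm\alpha_{k+1}\pm\alpha_{k-1}$, with out-of-range terms omitted, and likewise for $\beta_k$. By induction, $i\alpha_k,i\beta_k\in\mathcal L_k$.

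One of $\alpha_w,\beta_w$ ends in $Y_w$. Its commutator with $G_3$ is a nonzero multiple of $P_0\Pi X_v$, where $P\in\{X,Y\}$. Also, $[\alpha_w,[\beta_w,G_4]]$ is a nonzero multiple of $Z_0Z_v$. So Lemma~\ref{lem:synth} applies with
\[
\text{(a) }\Lambda=P_0\Pi X_v,\ n=w+1;\quad
\text{(b) }\Lambda=Z_0Z_v,\ n=2w+1.
\]

Cut $[0,T]$ at the defense's operation times and at the multiples of $\tau$. This gives at most $2N$ pieces, of lengths $t_i\le\tau$. On piece $i$, apply the lemma with $\theta_i=c(Jt_i)^n$. In case (a), multiply $\theta_i$ by the known parity. Stop at time $T$, or as soon as $\Theta=\sum|\theta_i|$ reaches $\pi/8$. The victim then moves its qubit into private memory. For small $J\tau$ we have $\Theta\le\pi/4$. By convexity,
\[
\Theta\ge\min\{\pi/8,\ 2Nc(J\tau/2)^n\}.
\]

Replace the unitary of each piece by its ideal form $We^{-i\theta_i\Lambda}$. This changes the final state by at most $(C/c)J\tau\,\Theta$ in trace distance. In case (a) the ideal pieces preserve parity, so the tenants undergo exactly $e^{-i\Theta P_0X_v}$. In case (b) they undergo exactly $e^{-i\Theta Z_0Z_v}$, whatever the defense does.

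Let $v$ start in $\ket0$ in case (a) and in $\ket+$ in case (b). The two adversary programs prepare opposite eigenstates of $P_0$ or $Z_0$ and are otherwise identical. The two ideal victim states are at distance $\sin2\Theta\ge4\Theta/\pi$. Hence
\[
I_{A\to V}\ge\big(4/\pi-2(C/c)J\tau\big)\Theta\ge\Theta
\]
for small $J\tau$. Finally, $N(J\tau)^n=JT(J\tau)^{n-1}$.
\end{proof}

An idle buffer in $\ket{0\cdots0}$ is predictable for every $N$. Taking $N=\lceil JT/c_w\rceil$ shows that its influence is at least a positive constant, depending on $w$, once $JT\ge1$.

\subsubsection{Fault injection across wide buffers}
Theorem~\ref{thm:static} does not control how $c_w$ depends on $w$. With time-dependent couplings, which~\eqref{eq:H} allows, there is an exact attack with explicit constants.

\begin{theorem}\label{thm:wide}
For every $w$ and $J\tau\le1$ there is a line device on which every defense acting at multiples of $\tau$ has
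\[
I_{A\to V}\ge\tfrac12\min\Big\{1,\ N\Big(\frac{J\tau}{9w}\Big)^{2w+1}\Big\}.
\]
\end{theorem}

\begin{proof}
Regard qubits $0,\dots,w$ as fermionic modes $e_0,\dots,e_w$ by the Jordan--Wigner transformation. Write $n_f$ for the occupation of mode $f$, and $n_v=(1-Z_v)/2$. Put $\phi=J\tau/(8w)$.

The coupling $\pm J(X_{i-1}Y_i-Y_{i-1}X_i)/2$ rotates the modes $e_{i-1},e_i$ into each other at angular speed $J$. The coupling $\pm Jn_vZ_w$, with a local phase on $v$, gives $e^{-i\beta n_vn_{e_w}}$ in time $|\beta|/(2J)$.

Let $f$ be a unit vector with nonnegative entries whose partial norms $r_i=(f_0^2+\dots+f_i^2)^{1/2}$ satisfy $r_{i-1}\le r_i\sin\phi$. Successive rotations on $(0,1),\dots,(w-1,w)$, each by at most $\phi$, carry $f$ to $e_w$. Rotating, applying the phase and rotating back implements
\[
R_f(\beta)=e^{-i\beta n_vn_f}
\]
in time at most $(2w\phi+|\beta|/2)/J$.

Choose $r_i=\sin^{w-i}\phi$. Then $f=\eta e_0+\sqrt{1-\eta^2}\,g$, where $\eta=\sin^w\phi$ and $g$ is a unit vector on the buffer. The vector $g$ satisfies the same condition, since $r_{i-1}^2-\eta^2\le(r_i^2-\eta^2)\sin^2\phi$.

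When $n_v=1$, the gate $R_f(\phi)$ acts on the modes $(e_0,g)$ by the unitary $R=1+(e^{-i\phi}-1)ff^{\mathsf T}$. The entry $R_{00}=1-\eta^2+\eta^2e^{-i\phi}$ has argument $-\chi$, where
\[
\Big(\frac{J\tau}{9w}\Big)^{2w+1}\le\eta^2\sin\phi\le\chi\le\phi .
\]
Unitarity and $\det R=e^{-i\phi}$ give $R_{gg}=e^{-i\phi}\overline{R_{00}}$. So $D=\mathrm{diag}(-R_{gg}/R_{00},1)$ is a phase gate on the adversary's qubit. Multiplying out,
\[
D^{-1}RDR=\mathrm{diag}\big(e^{-2i\chi},\,e^{-2i(\phi-\chi)}\big).
\]
A further gate $R_g(-2(\phi-\chi))$ cancels the second phase. When $n_v=0$, the whole sequence is the identity.

The sequence therefore equals $e^{-2i\chi n_{e_0}n_v}$, which acts trivially on the buffer. It takes time at most $(6w+2)\phi/J\le\tau$, so it can be repeated in every interval. Start $v$ in $\ket+$ and qubit $0$ in $\ket0$ or $\ket1$. After $k$ intervals the two victim states are at distance $|\sin k\chi|$. Take $k=\min\{N,\lfloor\pi/(2\chi)\rfloor\}$ and let the victim store its qubit. Since $\chi\le1/8$, the distance is at least $\frac12\min\{1,N\chi\}$.
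\end{proof}

\subsection{Privacy attacks}
The synthesized gates signal equally well in both directions. If the victim holds the eigenstate and the adversary holds the probe, the same proofs give Theorems~\ref{thm:static} and~\ref{thm:wide} for $I_{V\to A}$.

\section{Resilience Techniques}\label{sec:res}

\subsection{Twirling the buffer}
At times $0,\tau,\dots,(N-1)\tau$, the provider applies an independent uniform element of $\{I,X,Y,Z\}$ to each buffer qubit and keeps these \emph{keys} secret. Averaging over one key gives the erasure
\[
E_b(O)=\tfrac12\Tr_b(O)\otimes I_b .
\]
Each \emph{slot} of length $\tau$ thus starts with a maximally mixed buffer that is uncorrelated with the tenants. The channel on $AV$ factors as $\Phi=\Phi_N\circ\dots\circ\Phi_1$. In the Heisenberg picture, $\Phi_s^*(O)=E_B(U_s^\dagger OU_s)$, where $U_s$ is the propagator of slot $s$ and $E_B=\prod_bE_b$.

\subsection{Tracking the spread of errors}
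We expand $\Phi_s^*(O)$ as a Dyson series in the edge terms. From now on, ``first'', ``before'' and ``later'' refer to the order in which maps are applied to the observable. This is the reverse of laboratory time.

An \emph{event} $(e,t)$ applies $i[h_e(t),\cdot\,]$, a map of norm at most $2J$. A \emph{history} is a finite set of events at distinct times. Its term is obtained by applying the events, with evolution under the local terms in between, and finally $E_B$. The series sums over edges and integrates over times, and it converges absolutely.

A set of $k$ events has \emph{weight} $(2J)^k$. Put
\[
x=2J\tau,\qquad y=e^x-1 .
\]
The total weight of the event sets that use exactly the edges in $F$ is $y^{|F|}$.

Two edges are \emph{adjacent} if they share a buffer qubit. This divides the events of a history into connected \emph{clusters}. Suppose we fix one or more clusters and sum over all events on the edges that avoid their buffer qubits. That sum is the Dyson series of a unitary evolution between the fixed events. Hence, for $\|O\|\le1$, its norm is at most the weight of the fixed clusters. The same holds if some of the other edges are forbidden during a given time interval. We call this step \emph{resummation}.

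As in Pauli-path analyses of noisy circuits~\cite{aharonov}, we expand operators in Pauli strings on the buffer, here with coefficients that are operators on $AV$. A buffer qubit is \emph{occupied} in a string if its factor is not the identity. A change to occupied is a \emph{birth}, and the opposite change is a \emph{death}. Evolution under the local terms causes neither.

\begin{lemma}\label{lem:rule}
Suppose an event on $e$ takes one string to another with nonzero coefficient.
\begin{enumerate}
\item[(i)] It causes at most one birth or death. If it causes one, this happens at an endpoint of $e$, and the other endpoint is a tenant or is occupied both before and after.
\item[(ii)] If $e$ joins $A$ to $b$ and the operator acts trivially on $A$ before the event, then $b$ is occupied both before and after.
\item[(iii)] Each buffer endpoint of $e$ is occupied before or after.
\end{enumerate}
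Parts (i) and (ii) do not require~\eqref{eq:traceless}.
\end{lemma}

\begin{proof}
Let $P$ be the initial string and expand $h_e$ in Paulis on its buffer endpoints. For an edge at a tenant, (i) is immediate. For an edge between buffer qubits $b$ and $b'$, the commutator $[\sigma_b\sigma_{b'},P]$ vanishes unless the factors anticommute at one endpoint, say $b$. Then neither $P_b$ nor $\sigma_bP_b$ is proportional to the identity, which proves (i).

In (ii), the coefficients of $h_e$ on $A$ commute with the operator. Only the commutators $[\sigma_b,P]$ remain, so the factors at $b$ again anticommute.

For (iii), condition~\eqref{eq:traceless} gives $\sigma_b\ne I$. So $P_b$ and $\sigma_bP_b$ cannot both be proportional to the identity.
\end{proof}

A tenant observable starts with an empty buffer, and $E_B$ removes every string with an occupied qubit. So a history with a nonzero term admits a sequence of strings that obeys Lemma~\ref{lem:rule} and \emph{begins and ends with an empty buffer}. The Lieb--Robinson bound counts the births needed to cross the buffer. Our gain comes from also counting the deaths, which need events of their own.

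\subsection{Summing over clusters}
The following is a standard estimate from cluster expansions (cf.~\cite{kp}). We include the short proof.

\begin{lemma}\label{lem:sum}
Let a finite set of links carry weights $y_a\ge0$ and a symmetric adjacency relation. Suppose the neighbors of each link have total weight at most $\mu$, and $e^{K\mu}\le K$. Let $R$ be a set of links of total weight $y(R)$. Then
\[
\sum_F\prod_{a\in F}y_a\le e^{Ky(R)},
\]
where $F$ ranges over the sets of links, including the empty set, all of whose components meet $R$.
\end{lemma}

\begin{proof}
Use induction on the number of links. If $R$ is empty, the sum is $1$. Otherwise pick $a\in R$. The sets without $a$ contribute at most $e^{K(y(R)-y_a)}$. If $a\in F$, every component of $F\setminus\{a\}$ meets $R\setminus\{a\}$ or contains a neighbor of $a$. These sets contribute at most $y_ae^{K(y(R)-y_a+\mu)}$. Finally, $1+y_ae^{K\mu}\le1+Ky_a\le e^{Ky_a}$.
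\end{proof}

If $\Delta J\tau\le1/16$, then $y\le1.04x$ and $\Delta y\le0.13$. The lemma applies to the edges with $\mu=2\Delta y$ and $K=2$. So the event sets in which every cluster touches one of $k$ given buffer qubits have total weight at most
\begin{equation}\label{eq:dress}
e^{2\Delta yk}\le2^{k/2}.
\end{equation}

\subsection{Cost to an honest tenant}
A randomized neighbor is itself a source of noise. Let $\Phi_V$ be the victim's channel when the edges at $A$ are deleted, and define $\Phi_A$ symmetrically. Let $\mathcal U_V$ be the evolution under $H_V$ alone. The cost has the same order as in random decoupling~\cite{viola}.

\begin{proposition}\label{prop:cost}
If $\Delta J\tau\le1/16$, then $\frac12\|\Phi_V-\mathcal U_V\|_\diamond\le5m\Delta J^2\tau T$.
\end{proposition}

\begin{proof}
Consider one slot, and include any reference system in $V$. The histories with no event at $V$ sum to the ideal evolution. In any other history, take the cluster of the first event at $V$. By Lemma~\ref{lem:rule}(iii), the buffer endpoint of that event must be born and die, so the cluster contains a second event. Resummation and~\eqref{eq:dress} bound the diamond norm of the difference by $mx(e^{2\Delta y}-1)\le2.5m\Delta x^2$. Halve this and sum over the slots.
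\end{proof}

\section{Countermeasures}\label{sec:counter}

\subsection{Security attacks}
\subsubsection{Twirled buffer with ideal pulses}

\begin{theorem}\label{thm:main}
If $\Delta J\tau\le1/16$, then on every device of the form~\eqref{eq:H} the twirled buffer has
\[
\max\{I_{A\to V},I_{V\to A}\}\le3\,mJT\left[\frac{(4\Delta J\tau)^{w}}{w!}\right]^{2}.
\]
\end{theorem}

\begin{proof}
By symmetry it suffices to treat $I_{A\to V}$.

\emph{Step 1: reduction to one slot.} Let $\Psi$ and $\Psi_s$ be $\Phi$ and $\Phi_s$ with the edges at $A$ deleted. Let $O$ act on $V$, with $\|O\|\le1$. Then $\Psi^*(O)$ acts on $V$ and does not depend on $H_A$. Compare each of the two runs with $\Psi$. Since trace distance is half the trace norm,
\[
I_{A\to V}\le\sup\|\Phi^*(O)-\Psi^*(O)\|,
\]
where the supremum is over $O$ and the programs. Moreover,
\[
\Phi^*-\Psi^*=\sum_s\Phi_1^*\cdots\Phi_{s-1}^*(\Phi_s^*-\Psi_s^*)\Psi_{s+1}^*\cdots\Psi_N^* .
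\]
Each $\Phi_s^*$ and $\Psi_s^*$ is a contraction, and each $\Psi_s^*$ keeps observables on $V$. It is therefore enough to bound $\delta_s=\|(\Phi_s^*-\Psi_s^*)(O)\|$ for all such $O$.

This difference is the sum over histories with at least one event at $A$. Call the first such event the \emph{root}, and let $b$ be its buffer endpoint. Take a history with a nonzero term, and a sequence of strings for it that begins and ends empty. By Lemma~\ref{lem:rule}(ii), $b$ is occupied at the root, and the root is neither a birth nor a death.

\emph{Step 2: a path of births.} The first birth of $b$ precedes the root. By Lemma~\ref{lem:rule}(i), the other endpoint of that event is $V$ or a qubit with an earlier first birth. It cannot be $A$, by the choice of the root. Repeating this gives a path
\[
V=u_0,\ u_1,\ \dots,\ u_\ell=b,\ u_{\ell+1}=A .
\]
Its edges carry $\ell$ births followed by the root, in this order. By the definition of the width, $\ell\ge w$.

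\emph{Step 3: two paths of deaths.} Every qubit that is ever occupied has a last death. Draw an arrow from the qubit to the other endpoint of that event. By Lemma~\ref{lem:rule}(i), this endpoint is a tenant or a qubit whose last death is later. Following arrows therefore leads to a tenant, which we call the \emph{destination}. Each tenant is its own destination.

Since $u_0$ has destination $V$ and $u_{\ell+1}$ has destination $A$, there is an index $j$ such that $u_j$ has destination $V$ and $u_{j+1}$ has destination $A$. Let their arrow paths have $p$ and $q$ edges. These paths are disjoint, because their destinations differ. Together with the edge $u_ju_{j+1}$, they form a path from $V$ to $A$ with $p+q$ buffer qubits. Hence $p+q\ge w$.

The root, the $\ell$ births and the $p+q$ deaths are distinct events, by Lemma~\ref{lem:rule}(i) and~(ii). We call them a \emph{skeleton}. The skeleton lies in the root's cluster and touches at most $\ell+p+q$ buffer qubits.

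\emph{Step 4: counting.} Group the histories by their root and its cluster. By resummation, with the edges at $A$ forbidden before the root, each group has norm at most the weight of its cluster. The group vanishes unless the cluster contains a skeleton. So $\delta_s$ is at most the total weight of all choices of a skeleton and of the remaining events of the cluster.

For given $\ell,p,q$, there are at most $m$ root edges, $\Delta^\ell$ birth paths, $\ell+1$ values of $j$, and $\Delta^{p+q}$ pairs of death paths. The events are ordered in time along each of the three paths. Their integrated weight is therefore at most
\[
\frac{x^{\ell+1}}{(\ell+1)!}\cdot\frac{x^p}{p!}\cdot\frac{x^q}{q!}.
\]
Every component of the remaining events touches a buffer qubit of the skeleton. By~\eqref{eq:dress}, these events contribute a factor of at most $2^{(\ell+p+q)/2}$. With $z=\sqrt2\Delta x\le\sqrt2/8$, we obtain
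\begin{align*}
\delta_s&\le mx\sum_{\ell\ge w}\frac{z^\ell}{\ell!}\sum_{p+q\ge w}\frac{z^{p+q}}{p!\,q!}\\
&=mx\sum_{\ell\ge w}\frac{z^\ell}{\ell!}\sum_{n\ge w}\frac{(2z)^n}{n!}\\
&\le\frac{mx}{(1-z/2)(1-z)}\cdot\frac{(2z^2)^w}{(w!)^2}.
\end{align*}
Here $2z^2=(4\Delta J\tau)^2$, and the prefactor is at most $3mJ\tau$. Summing over the $N$ slots completes the proof.
\end{proof}

Theorems~\ref{thm:static} and~\ref{thm:main} show that, for fixed $w$, $m$ and $\Delta$, the optimal worst-case influence is of order $JT(J\tau)^{2w}$ until it saturates. To reach this order, a predictable defense needs at least twice the width. On lines, Theorem~\ref{thm:main} (with $w!\ge(w/e)^w$) and Theorem~\ref{thm:wide} both have the form $N(cJ\tau/w)^{2w+1}$ with absolute constants $c$. The dependence on $w$ is thus also tight, up to the value of $c$.

As an illustration, suppose all couplings obey $J/2\pi=1$~kHz, which is close to the median $ZZ$ rate reported in~\cite{farokhi}. Take $\tau=100$~ns, $T=100~\mu$s, $\Delta=3$ and $m=10$. Then~\eqref{eq:main} is about $1.1\times10^{-3}$ for $w=1$ and $1.5\times10^{-8}$ for $w=2$.

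\subsubsection{Twirled buffer with imperfect pulses}
Real pulses take time, have errors, and spill onto neighbors. Call a pair (buffer qubit, slot) a \emph{cell}, and give each cell an independent uniform key $k\in\{I,X,Y,Z\}$. We relax the model in three ways.
\begin{itemize}
\item The pulse is a local Hamiltonian $h_b(t;k)$ that may last the whole slot. Its propagator over the slot is $WkW'$, up to a phase, with unitaries $W,W'$ independent of $k$.
\item Each cell has an additional single-qubit Lindblad generator $\mathcal D_b(t;k)$, with $\int\max_k\|\mathcal D_b(t;k)\|_\diamond\,dt\le\nu$ over the slot. This covers over-rotation, relaxation and dephasing.
\item An edge term may depend on the current keys of its buffer endpoints and need not satisfy~\eqref{eq:traceless}. Its norm is still at most $J$. This covers spillover of the provider's pulses along edges.
\end{itemize}
The buffer may start in any state. The provider runs $w$ \emph{warm-up} slots before time $0$, and the compared programs differ only from time $0$ on.

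\begin{theorem}\label{thm:noisy}
In this model, if $70\Delta J\tau+35\nu\le1$, then both influences are at most
\[
4\,mJT\,(70\Delta J\tau)^w\,(70\Delta J\tau+35\nu)^w .
\]
\end{theorem}

\begin{proof}
Expand the whole evolution, including the warm-up, in edge events and in \emph{noise events} $\mathcal D_b^*$. A noise event has weight $\max_k\|\mathcal D_b(t;k)\|_\diamond$. Since $\mathcal D_b^*(I)=0$, it can cause a death but not a birth.

The histories with no event at $A$ during $[0,T]$ give the same result for both adversary programs. As in Step~1 above, it suffices to bound the norm of the sum of the others. In each of them, the root is the first event at $A$.

A \emph{link} is now an edge in a given slot, or the noise term of a given cell. Two links are adjacent if they share a buffer qubit and their slots differ by at most one. Let $\kappa$ be the root's cluster. For fixed keys, the events outside $\kappa$ resum to adjoints of channels. So the histories with a given root and cluster again contribute at most the weight of $\kappa$.

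Consider a maximal run of consecutive cells of one qubit $b$ that are touched by $\kappa$. The cells just before and after the run contain no events, since such events would belong to $\kappa$. Averaging the key of either cell gives exactly $E_b$. Thus, in a nonzero averaged term, $b$ enters the run unoccupied. This is also true if the run starts at time $T$, where the observable acts on $V$. Similarly, $b$ leaves the run unoccupied, unless the run reaches the outermost warm-up slot.

By Lemma~\ref{lem:rule}(ii), the root's buffer endpoint is occupied, and the root is neither a birth nor a death. That endpoint was born in its current run, through an edge event whose other endpoint is $V$ or an occupied qubit. Tracing back gives a walk to $V$. Hence $\kappa$ contains at least $w$ births before the root, all of them edge events.

If $\kappa$ does not reach the outermost warm-up slot, it has as many deaths as births. If it does, it has an event in each of the $w$ warm-up slots, and these come after the root. In both cases $\kappa$ has at least $2w$ events besides the root, and at least $w$ of them are edge events.

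Multiply the weights of non-root edge events by $\lambda_1$ and those of noise events by $\lambda_2$, where
\[
\lambda_1=\frac1{35\Delta x}\ \ge\ \lambda_2=\frac1{35(\Delta x+\nu)}\ \ge\ 1 .
\]
Every contributing cluster gains a factor of at least $(\lambda_1\lambda_2)^w$. After this rescaling, the links touching one cell have total weight at most
\[
\Delta(e^{1/(35\Delta)}-1)+(e^{1/35}-1)\le2(e^{1/35}-1).
\]
Each neighbor of a link touches one of at most six cells, so we may take $\mu=12(e^{1/35}-1)<1/e$. Apply Lemma~\ref{lem:sum} with $K=e$. For $R$, take the links touching the root's cell or the two cells next to it in time, so that $y(R)\le\mu/2$. The rescaled weight of the non-root events is at most $e^{1/2}$.

The roots have total weight at most $2mJT$. The influence is therefore at most $2e^{1/2}mJT(\lambda_1\lambda_2)^{-w}$, which gives the claim.
\end{proof}

In particular, the exponent $2w$ survives pulses of any length up to $\tau$, and errors with $\nu=O(\Delta J\tau)$.

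\subsection{Privacy attacks}
\subsubsection{Hiding circuits and inputs}
The bounds on $I_{V\to A}$ hold for any two victim programs that run in the same time window. For example, they limit what a co-tenant can learn about the problem graph encoded in a QAOA circuit, one of the assets listed in~\cite{survey}.

\subsubsection{Hiding measurement outcomes}
A sensing attack may instead target a random outcome that the victim obtains during the run. Small influence does not by itself rule this out, because both tenants might observe the same buffer noise. The next theorem bounds such correlations.

\begin{theorem}\label{thm:product}
With ideal pulses and $\Delta J\tau\le1/24$,
\[
\tfrac12\|\Phi-\Phi_A\otimes\Phi_V\|_\diamond\le12\,mJT\,(24\Delta J\tau)^{2w-1}.
\]
\end{theorem}

\begin{proof}
Consider one slot and an observable on $AV$ of norm at most one, with any reference system included in $V$. Take two copies $B,B'$ of the buffer, with the same Hamiltonian and both maximally mixed. In system~1, both tenants are attached to $B$. In system~2, $V$ is attached to $B$ and $A$ to $B'$. These systems implement one slot of $\Phi$ and of $\Phi_A\otimes\Phi_V$, respectively.

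Call two edges adjacent if they touch the same buffer position, in either copy. Call a cluster \emph{spanning} if it has events at both tenants. In a history without a spanning cluster, exchange the two copies at every position touched by a cluster that has an event at $A$. This is a bijection between such histories of the two systems. It preserves their terms, because the exchange preserves the local evolution and the final erasure. These histories therefore cancel in the difference.

A spanning cluster touches at least $w$ positions. By Lemma~\ref{lem:rule}(iii), every qubit it touches is born and dies. So in a nonzero term it has at least $2w$ events. Let $\delta$ bound, in either system, the total weight of spanning clusters with at least $2w$ events.

If a history has $n$ spanning clusters, then
\[
\mathbf 1[n\ge1]=\sum_{k\ge1}(-1)^{k+1}\binom nk .
\]
For each $k$, fix $k$ spanning clusters and resum everything else. The uncancelled histories of each system then have norm at most $\sum_{k\ge1}\delta^k/k!=e^\delta-1$. Half the diamond distance for the slot is at most $\min\{1,e^\delta-1\}\le2\delta$.

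To estimate $\delta$, raise $x$ to $x_0=1/(12\Delta)$ and put $y_0=e^{x_0}-1\le1.03x_0$. Each edge has at most $4\Delta$ neighbors, and $4\Delta y_0<1/e$. Choose an edge of the cluster at $A$, in at most $m$ ways, and apply Lemma~\ref{lem:sum} to its neighbors with $K=e$. We may thus take
\[
\delta=e\,my_0\,(x/x_0)^{2w}\le\frac m{4\Delta}(24\Delta J\tau)^{2w}.
\]
Summing $2\delta$ over the $N$ slots gives the result.
\end{proof}

\section{Security Opportunity: TRNG}\label{sec:trng}
The generators reviewed in~\cite{survey} tune gate parameters to remove bias. On a shared device, the bits must also be unknown to other tenants. Suppose the victim starts from a fresh state, and its raw output under $\Phi_V$ has min-entropy at least $k$. Let $\varepsilon$ be the bound in Theorem~\ref{thm:product}.

The leftover hash lemma~\cite{ill} states that two-universal hashing of such a string to $r$ bits, with an independent seed, gives an output within $\frac122^{(r-k)/2}$ of uniform given the seed. Under $\Phi_A\otimes\Phi_V$, the adversary is independent of the raw string. On the real device, the hashed output is therefore within
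\[
\varepsilon+\tfrac12\,2^{(r-k)/2}
\]
of a uniform string independent of the seed and of the adversary's entire quantum memory. This holds for every adversary program.

\section{Future Outlook}\label{sec:outlook}
The width $w$ must be measured in the crosstalk graph, which can be denser than the advertised coupling map. Long-range drives~\cite{hammer}, long-range couplings~\cite{covert} and shared readout lines can join the tenants directly, and our theorems do not suppress such terms. If the unmodeled Hamiltonian has norm at most $J'$, it moves each final state by at most $J'T$, and so adds at most $2J'T$ to the influence. Leakage out of the qubit subspace is also outside the model. The provider is trusted throughout.

The lower bounds are worst-case statements over devices and programs. They use tenants that pulse faster than the provider, and they concern defenses that act on the buffer at public times. Secret timing, continuous drives, or secret randomization inside the victim's circuit may do better. We also do not know whether another defense can improve the exponent in Theorem~\ref{thm:product}. Finally, the defense and its fidelity cost (Proposition~\ref{prop:cost}) remain to be tested on hardware.

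\section{Conclusions}\label{sec:concl}
We have given the buffer-qubit countermeasure a guarantee that holds for all tenant programs. With secret random Pauli pulses, each buffer layer suppresses cross-tenant influence by two powers of $J\tau$. Public Pauli decoupling and resets achieve at most one power, and no clocked defense achieves more than two. The guarantee tolerates imperfect pulses and requires no change to the users' circuits.

\end{document}
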